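\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Uniformly continuous semigroups on quojections]
{Uniformly continuous semigroups on quojections: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of the theorem of Frerick, Jord\'a, Kalmes, and Wengenroth
that every uniformly continuous semigroup on a quojection is the exponential of a
continuous linear operator, together with their description of the operators which
occur. The generator is obtained from the finite geometric sum and one inequality
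for products of operators, without integration or perturbation theory.
\end{abstract}

\maketitle

\section{Introduction}

Is every strongly continuous semigroup on $\omega=\K^\N$ given by the exponential
series of a continuous operator? This question of Conejero \cite{Conejero} was
answered in part by Albanese, Bonet, and Ricker \cite{ABR} and in full by Frerick,
Jord\'a, Kalmes, and Wengenroth \cite{FJKW}, who deduced the positive answer from a
theorem about all quojections. Among later results, those of Goli\'nska and Wegner
\cite{GW} start from a continuous operator with a growth condition on its powers,
and \cite[theorem 3.8]{AS} concerns groups which are assumed to act on each step of
the projective limit. We know of no other proof of the full theorem than the
original one.

\medskip

We write $L(X)$ for the continuous linear operators on a locally convex space $X$.
A family $T=(T_t)_{t\ge0}$ in $L(X)$ with $T_0=\id$ and $T_{s+t}=T_sT_t$ is a
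\emph{strongly continuous semigroup} if $t\mapsto T_tx$ is continuous for each
$x\in X$. It is \emph{uniformly continuous} if, in addition, $T_tx\to x$ uniformly
on bounded sets as $t\to0$. With the difference quotients
\[
A_h=\frac1h(T_h-\id),\qquad h>0,
\]
the \emph{generator} is $Ax=\lim_{h\to0}A_hx$, defined wherever the limit exists.
If $X$ is barrelled, the Banach--Steinhaus theorem makes $T$ \emph{locally
equicontinuous}, that is, equicontinuous on each bounded interval of times.

\medskip

For Banach spaces the theorem is classical, and one would like to reduce to this
case by factoring out the kernels of seminorms. The obstacle is that these kernels
are not known in advance to be invariant. Local equicontinuity alone does not help:

\begin{example}\label{shift}\rm
Let $T_tf=f(\cdot+t)$ on the quojection $\CC(\R)$, and let $p$ be a continuous
seminorm with $T$-invariant kernel. This kernel contains all functions vanishing on
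some interval $[-a,a]$ with $a>0$, hence also all functions vanishing on
$[-4a,-2a]$. Every continuous function is a sum of one of each kind, so that $p=0$.
\end{example}

We will see that invariance is not needed. It is enough to estimate products $SR$
in which only the left factor maps one kernel into another.

\section{Difference quotients on strict projective limits}

A \emph{quojection} is the projective limit $X$ of a sequence of Banach spaces
$(X_n,\|\cdot\|_n)$ with surjective linking operators $X_{n+1}\to X_n$, which we
take to be of norm at most $1$. If $\pi_n:X\to X_n$ are the canonical maps, the
seminorms $p_n(x)=\|\pi_nx\|_n$ increase with $n$ and make $X$ a Fr\'echet space.

For each $m$ there is a bounded set $B\subseteq X$ which $\pi_m$ maps onto the
closed unit ball of $X_m$, as was found by Dierolf and Zarnadze \cite{DZ}. Indeed,
by the open mapping theorem there are constants $c_j$ such that every $z\in X_j$
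has a preimage in $X_{j+1}$ of norm at most $c_j\|z\|_j$. Lifting step by step, we
write each element of the ball as $\pi_mb$ with $p_j(b)\le c_m\cdots c_{j-1}$ for
all $j>m$, and we let $B$ consist of these $b$.

Whenever an index $m$ has been chosen, we fix such a set $B$ and define seminorms
on $L(X)$ and linear subspaces of $L(X)$ by
\[
|S|_n=\sup_{b\in B}p_n(Sb)<\infty,\qquad
L_{m,n}=\{S\in L(X):S(\ker\pi_m)\subseteq\ker\pi_n\}\qquad(n\le m).
\]
Note that $\id\in L_{m,n}$ and $|\id|_n\le1$. For $S\in L_{m,n}$, $x\in X$, and
\emph{arbitrary} $R\in L(X)$ we have
\begin{equation}\label{product}
p_n(Sx)\le|S|_n\,p_m(x)\qquad\text{and hence}\qquad|SR|_n\le|S|_n\,|R|_m.
\end{equation}
The first inequality is clear if $p_m(x)=0$. Otherwise we may assume $p_m(x)=1$,
and then $x-b\in\ker\pi_m$ for some $b\in B$, so that $p_n(Sx)=p_n(Sb)\le|S|_n$.
The second follows by taking $x\in R(B)$.

The result below is \cite[theorem 2]{FJKW}. Its main point is that the generator is
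everywhere defined, and this is where our proof differs: we compare $A_{kh}$ with
$A_h$ by means of \eqref{product}. Comparing $k$ small steps with $k$ times one
step is an old device for proving differentiability. It is familiar from
H.~Cartan's work on groups of holomorphic maps and from nonlinear semigroups in
Banach spaces, see \cite[chapter 6]{RS} and \cite{Elin}. The use of the lifting
property, the derivation of the condition in (2) by differentiating orbits, and the
estimate \eqref{powers} are taken from \cite{FJKW}.

\begin{theorem}\label{main}
For every quojection $X$ the following hold.
\begin{enumerate}[(1)]
\item The generator $A$ of a uniformly continuous semigroup $T$ on $X$ is defined
on all of $X$, belongs to $L(X)$, and satisfies
\[
T_tx=\sum_{k=0}^\infty\frac{t^k}{k!}A^kx\qquad(x\in X,\ t\ge0).
\]
\item An operator $A\in L(X)$ is the generator of a strongly continuous semigroup
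precisely when
\[
\forall\,n\in\N\ \exists\,m\in\N\ \forall\,k\in\N_0:\quad
A^k(\ker\pi_m)\subseteq\ker\pi_n.
\]
In this case the semigroup is uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a strongly continuous semigroup and $n\in\N$. Local equicontinuity
provides $m\ge n$ and $c>0$ with $p_n(T_tx)\le c\,p_m(x)$ for $x\in X$ and $t\le1$.
Thus
\begin{equation}\label{kernel}
T_t\in L_{m,n}\quad\text{and}\quad A_t\in L_{m,n}\qquad(0<t\le1).
\end{equation}

Suppose first that $T$ is uniformly continuous. Then
$\varepsilon(r)=\sup_{0\le t\le r}|T_t-\id|_m$ tends to $0$ with $r$, and we fix a
rational $\delta\in(0,1]$ with $\varepsilon(\delta)\le1/2$. If $s=kh\le\delta$ with
$k\in\N$ and $h>0$, the geometric sum $T_s-\id=(T_h-\id)\sum_{j=0}^{k-1}T_{jh}$ and
\eqref{product} give
\begin{equation}\label{compare}
|A_s-A_h|_n=\Big|A_h\,\frac1k\sum_{j=0}^{k-1}(T_{jh}-\id)\Big|_n
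\le\varepsilon(s)\,|A_h|_n.
\end{equation}
Let $0<r\le\delta$, let $s,t\in(0,r]$ be rational, and choose $h>0$ such that $s$,
$t$, and $\delta$ are integer multiples of $h$. Applied to $\delta$, inequality
\eqref{compare} yields $|A_h|_n\le2|A_\delta|_n$. Applied to $s$ and $t$, it then
yields $|A_s-A_t|_n\le4\varepsilon(r)|A_\delta|_n$, whence by \eqref{product}
\[
p_n(A_sx-A_tx)\le4\varepsilon(r)\,|A_\delta|_n\,p_m(x)\qquad(x\in X).
\]
As orbits are continuous, this holds for all real $s,t\in(0,r]$. Since $n$ was
arbitrary and $X$ is complete, $Ax=\lim_{s\to0}A_sx$ exists for every $x$. Taking
$t=r=\delta$ and $s\to0$ we find $p_n(Ax)\le3|A_\delta|_n\,p_m(x)$, so that
$A\in L(X)$.

\medskip

Next let $T$ be any strongly continuous semigroup with generator $A\in L(X)$. The
right and left difference quotients of an orbit $u(t)=T_tx$ are $T_tA_hx$ and
$T_{t-h}A_hx$. Both tend to $T_tAx=AT_tx$, the left one by local equicontinuity.
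By induction, $u$ is smooth with $u^{(k)}(t)=A^kT_tx$. If $x\in\ker\pi_m$ with $m$
as in \eqref{kernel}, then $\pi_n\circ u$ vanishes on $[0,1]$, and so do its
derivatives $\pi_nA^kx$ at $0$. The condition in (2) is therefore necessary.

Conversely, let $A\in L(X)$ satisfy this condition. Given $n$, choose $m\ge n$ with
$A^k\in L_{m,n}$ for all $k$ and put $\lambda=|A|_m$. From \eqref{product} we get
$|A^{k+1}|_n\le\lambda|A^k|_n$ and thus
\begin{equation}\label{powers}
p_n(A^kx)\le\lambda^kp_m(x)\qquad(x\in X,\ k\in\N_0).
\end{equation}
Hence $E_tx=\sum_kt^kA^kx/k!$ converges absolutely and
$p_n(E_tx-x)\le(e^{\lambda t}-1)p_m(x)$. So $E_t\in L(X)$, and $E_t\to\id$
uniformly on bounded sets as $t\to0$. The double series
$E_sE_tx=\sum_{j,k}s^jt^kA^{j+k}x/(j!\,k!)$ also converges absolutely by
\eqref{powers}, and collecting the terms with equal $j+k$ gives $E_{s+t}x$. Being
a power series, $t\mapsto E_tx$ is continuous and has derivative $Ax$ at $0$. Thus
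$A$ generates the uniformly continuous semigroup $E$.

\medskip

To finish both parts, we show that every strongly continuous semigroup $T$ with
generator $A\in L(X)$ equals $E$. We have seen that $A$ satisfies the condition in
(2) and hence \eqref{powers}. Taylor's inequality for the smooth function
$\pi_n\circ u$ now gives, as $N\to\infty$,
\[
p_n\Big(T_tx-\sum_{k<N}\frac{t^k}{k!}A^kx\Big)
\le\frac{t^N}{N!}\max_{s\le t}p_n(A^NT_sx)
\le\frac{(\lambda t)^N}{N!}\max_{s\le t}p_m(T_sx)\longrightarrow0.\qedhere
\]
\end{proof}

For comparison, the generator is constructed in \cite{FJKW} from the Ces\`aro means
$\frac1t\int_0^tT_sx\,ds$. These lie in its domain and induce operators between two
steps of the projective limit. The induced operators are shown to be onto because
surjectivity is stable under small perturbations, and a third step is then needed
to transfer differentiability from the means to arbitrary vectors. All of this is
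replaced by \eqref{compare}. The same product inequality controls the powers of
$A$, and the uniqueness theorem for semigroups with a given generator is not used.

\medskip

It is observed in \cite{FJKW} that the theorem extends to arbitrary products of
Banach spaces. The proof above applies to them unchanged. Such a product is
complete and barrelled, the indices $n\le m$ become finite sets $n\subseteq m$ of
coordinates with $p_m(x)=\max_{i\in m}\|x_i\|$, and for $B$ one takes the vectors
supported in $m$ with $p_m(x)\le1$. We thus recover the solution of Conejero's
problem in the form given there.

\begin{corollary}
For any set $I$ and any strongly continuous semigroup $T$ on $\K^I$, the generator
$A$ belongs to $L(\K^I)$ and $T_tx=\sum_{k=0}^\infty t^kA^kx/k!$ for all
$x\in\K^I$ and $t\ge0$.
\end{corollary}

\begin{proof}
Since $\{T_t:t\le1\}$ is equicontinuous, the pointwise convergence $T_t\to\id$ is
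uniform on compact sets. Bounded subsets of $\K^I$ are relatively compact, so $T$
is uniformly continuous and part (1) applies.
\end{proof}

Finally, the invariant subspaces which are missing in example \ref{shift} do exist
for a uniformly continuous semigroup on a quojection, as a consequence of theorem
\ref{main}. The closed subspace $\bigcap_{k\ge0}\ker(\pi_nA^k)$ is invariant under
$A$, hence under $T$, and it lies between some $\ker\pi_m$ and $\ker\pi_n$.

\end{document}
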